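# Hilbert irreducibility for K3 surfaces and Calabi–Yau threefolds without fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every K3 surface over a number field with an automorphism of positive entropy has the Hilbert property over a finite extension. This settles the Campana–Corvaja–Zannier conjecture for all non-elliptic K3 surfaces with infinite automorphism group. We also prove a criterion for the Hilbert property of Calabi–Yau manifolds of Picard number two. Applied to Cayley's self-map of a determinantal hypersurface, these results give the Hilbert property over $\mathbb Q$ for an explicit quartic surface of Picard number two and for a Zariski dense set of determinantal quintic threefolds.

## 1. Introduction

Let $k\subset\mathbb C$ be a number field and $X$ a smooth projective variety over $k$. Varieties and curves are geometrically integral, and genus means geometric genus. Picard numbers, fibrations and automorphisms refer to $X_{\mathbb C}$ unless stated otherwise.

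A *cover* of $X$ is a surjective, generically finite morphism of degree at least $2$ from a smooth projective variety. We say that $X$ has the *Hilbert property* over $k$ if there is no inclusion
$$X(k)\subset Z(k)\cup\pi_1(Y_1(k))\cup\dots\cup\pi_s(Y_s(k)) \tag{1}$$
with $Z\subsetneq X$ closed and $\pi_i:Y_i\to X$ covers over $k$. The property is *potential* if it holds over a finite extension. The conjecture of Campana and Corvaja–Zannier predicts that all K3 surfaces and all simply connected Calabi–Yau manifolds have the potential Hilbert property [CZ; CDJLZ, Conjecture 1.7; FJ].

### Previous results

Bogomolov and Tschinkel [BT] proved the weaker property of potential density for K3 surfaces with a genus one fibration or an infinite automorphism group.

The Hilbert property was proved for a diagonal quartic by Corvaja and Zannier [CZ], and for further K3 surfaces in [De] and [GM1]. The best general result is due to Gvirtz-Chen and Mezzedimi [GM2, Theorem 1.1]: *a K3 surface with two distinct genus one fibrations has the potential Hilbert property.* They note that this exhausts the method of [CZ]. To my knowledge, no K3 surface without a genus one fibration was known to have the Hilbert property over any number field.

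In higher dimension, the Hilbert property is known for certain Kummer varieties [GH]. Potential density is known for some fibred Calabi–Yau manifolds [BHPT, Su]. For the threefolds considered below it follows from the work of Matsuzawa and Xie on dense orbits [MX].

### New results

Festi, Garbagnati, van Geemen and van Luijk [FGGL] showed that Oguiso's automorphism of positive entropy comes from a construction of Cayley. A trilinear form defines three determinantal hypersurfaces, and passing from left kernels to right kernels three times gives a self-map. This map is defined over the ground field and acts hyperbolically on a Picard lattice of rank two, although the variety has no fibration. We show that such a map can replace the two fibrations.

**Theorem A.** *Let $X$ be a K3 surface over $k$ with an automorphism $f$ of positive entropy.*

1. *$X$ has the potential Hilbert property.*
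2. *Suppose that $\rho(X)\le7$, that $f$ is defined over $k$, and that $X$ contains a non-periodic curve $C$ over $k$ with $C(k)$ infinite. Then $X$ has the Hilbert property over $k$.*

*In particular, every K3 surface with infinite automorphism group and no genus one fibration has the potential Hilbert property.*

Among the K3 surfaces treated in [BT], only those with exactly one genus one fibration now remain open.

A *Calabi–Yau manifold* will mean a simply connected smooth projective variety of dimension $d\ge3$ with trivial canonical bundle and $H^0(\Omega^p)=0$ for $0<p<d$. Let $f$ be a birational self-map, and let $U$ be the open set where $f$ is a local isomorphism. A curve $C=C_0$ has a *well-defined orbit* if all the curves $C_n$ given by $C_{n+1}=\overline{f(C_n\cap U)}$ meet $U$. We write $\lambda_p$ for the $p$-th dynamical degree of $f$.

**Theorem B.** *Let $X$ be a Calabi–Yau manifold over $k$ of dimension $d$ and Picard number two, with a birational self-map $f$ over $k$. Let $C\subset X$ be a curve over $k$ with $C(k)$ infinite and with a well-defined orbit. Assume one of the following:*

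1. *$d=3$ and the orbit of $C$ is infinite;*
2. *the orbit of $C$ is Zariski dense, and $\lambda_p^2>\lambda_{p-1}\lambda_{p+1}$ for $0<p<d$.*

*Then $X$ has the Hilbert property over $k$.*

I do not know whether a suitable curve $C$ always exists when $f$ has infinite order. We construct one in the following cases.

**Theorem C.** *(a) The quartic surface*
$$\det\begin{pmatrix}
x_0&x_2&x_1-x_2&x_0+x_1+x_2+x_3\\
x_1&x_2+x_3&x_0+x_1+x_2+x_3&x_3\\
x_0+x_2&x_0+x_1+x_2+x_3&x_0+x_1&x_0+x_2+x_3\\
x_0+x_2+x_3&x_1&-x_1&x_3
\end{pmatrix}=0$$
*is a K3 surface of Picard number two with no genus one fibration. It has the Hilbert property over $\mathbb Q$.*

*(b) For a Zariski dense set of trilinear forms $T$ on $(\mathbb Q^5)^3$, the variety*
$$X_T=\{(x,y)\in\mathbb P^4\times\mathbb P^4:\ T(x,y,\cdot)=0\}$$
*is a Calabi–Yau threefold of Picard number two with the Hilbert property over $\mathbb Q$. It is birational to the quintic $\det T(x,\cdot,\cdot)=0$, and none of its minimal models is fibred over a curve or a surface.*

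As in [CZ], the arithmetic input is Faltings' theorem.

**Lemma 1.** *Suppose that (1) holds. After enlarging $Z$, every curve $\Gamma\not\subset Z$ over $k$ with $\Gamma(k)$ infinite is the image of a curve of genus at most one in some $Y_i$.*

*Proof.* Enlarge $Z$ so that all $\pi_i$ are finite over $X\setminus Z$. Some component of some $\pi_i^{-1}(\Gamma\setminus Z)$ has infinitely many $k$-points. It is then geometrically integral, and has genus at most one by Faltings' theorem. ∎

The geometric arguments in Sections 2 and 3 take place over $\mathbb C$. The *branch divisor* of a cover means that of the finite part of its Stein factorization. By purity, this finite morphism is étale away from its branch divisor.

## 2. K3 surfaces

Let $Y$ be a smooth projective surface of non-negative Kodaira dimension, and $D\subset Y$ a curve of genus $g(D)$. Miyaoka's inequality [Mi, Theorem 1.3(i), with $\alpha=1$] states that
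$$K_Y\cdot D-D^2\le 6\,(g(D)-1)+2\,(3c_2(Y)-K_Y^2). \tag{2}$$
Here $Y$ need not be minimal and $D$ need not be smooth.

**Proposition 2.** *Let $\pi:Y\to X$ be a cover of degree $\delta$ of a K3 surface, and put $B=\pi_*K_Y$. There is a constant $\kappa$ such that, whenever a curve $D\subset Y$ maps onto a curve $\Gamma$ with degree $e$,*
$$6g(D)\ \ge\ \frac e\delta\,\big(B\cdot\Gamma-e\,\Gamma^2\big)-\kappa .$$

*Proof.* The class $K_Y$ is represented by the ramification divisor, so (2) applies. Write $D=\frac e\delta\pi^*\Gamma+E$ in $N^1(Y)_{\mathbb R}$. Then $\pi_*E=0$, and hence
$$K_Y\cdot D-D^2=\frac e\delta\big(B\cdot\Gamma-e\,\Gamma^2\big)+\big(K_Y\cdot E-E^2\big).$$
By the Hodge index theorem, $\ker\pi_*$ is negative definite. So the function $E\mapsto K_Y\cdot E-E^2$ is bounded below on $\ker\pi_*$, and (2) gives the result. ∎

Note that $1\le e\le\delta$, and that $B$ is represented by an effective divisor whose support is the branch divisor.

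Now let $f$ be an automorphism of $X$ of entropy $\log\lambda>0$. There are nef classes $\theta_\pm$ with
$$f_*\theta_\pm=\lambda^{\pm1}\theta_\pm,\qquad\theta_\pm^2=0,\qquad\theta_+\cdot\theta_->0$$
(see [Ca]). Their orthogonal complement $W$ is invariant and negative definite.

Write the class of a curve $\Gamma$ as $a\theta_++b\theta_-+w$ with $w\in W$. Nefness gives $a,b\ge0$. If $ab=0$, then the forward or backward orbit of this integral class is bounded, so the class is periodic. In that case $a=b=0$ and $\Gamma^2<0$, so the curve itself is periodic. We conclude:

* a non-periodic curve has $a,b>0$;
* the periodic curves are $(-2)$-curves with classes in $W$, so they form an ADE configuration $\Delta$ with $r\le\rho(X)-2$ curves.

**Lemma 3.** *If $\rho(X)\le7$, the branch divisor of every cover of $X$ contains a non-periodic curve.*

*Proof.* Otherwise $V=X\setminus\Delta$ has a connected finite étale cover $V'$ of degree $\delta\ge2$. Contract $\Delta$ to rational double points, and normalize the resulting surface in $\mathbb C(V')$. The normalization is locally a quotient of $\mathbb C^2$ by a finite subgroup of $\mathrm{SL}_2$, and has trivial canonical sheaf. Its minimal resolution is therefore a K3 or abelian surface.

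We obtain $V'$ from this resolution by deleting disjoint points and trees of rational curves. Taking topological Euler characteristics, and using $r\le5$, we get
$$24\ge\chi(V')=\delta\,\chi(V)\ge2(24-2r)\ge28,$$
a contradiction. ∎

**Proof of Theorem A.** We start with part 2. Suppose that (1) holds, and put $C_n=f^n(C)$. Each $C_n(k)$ is infinite, the $C_n$ are distinct, and $C_n^2=C^2$. The class of $C_n$ is $a\lambda^n\theta_++O(1)$ with $a>0$.

By Lemma 3, each $B_i=\pi_{i*}K_{Y_i}$ satisfies $B_i\cdot\theta_+>0$. Hence $B_i\cdot C_n\to\infty$. By Proposition 2, for large $n$ every curve of $Y_i$ mapping onto $C_n$ has genus at least two. This contradicts Lemma 1.

For part 1, suppose first that $X$ has a genus one fibration, with fibre class $F$. The classes fixed by $f_*$ lie in $W$, and $F^2=0$, so $f_*F\ne F$. Thus $X$ has two genus one fibrations, and [GM2, Theorem 1.1] applies.

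Suppose now that $X$ has no genus one fibration. Then $\rho(X)\le4$ [Hu, Chapter 11]. By the Bogomolov–Mumford theorem [Hu, Chapter 13], an ample class is represented by a sum of rational curves. These cannot all have classes in $W$, so one of them, $C$, is non-periodic. Both $f$ and $C$ are rigid, hence defined over $\overline{\mathbb Q}$. Over a suitable finite extension of $k$, part 2 applies.

Finally, suppose that $\operatorname{Aut}(X)$ is infinite. It acts on $\mathrm{NS}(X)$ with finite kernel, so its image contains an element of infinite order. If that element has spectral radius one, it fixes a nonzero integral isotropic vector, and $X$ has a genus one fibration. This proves the last assertion. ∎

**Corollary 4.** *Every smooth projective surface over a number field with an automorphism of positive entropy has the potential weak Hilbert property, in which only ramified covers are allowed.*

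*Proof.* By Cantat's classification [Ca], the surface is rational, or the automorphism descends to an abelian, Enriques or K3 minimal model. The weak Hilbert property is a birational invariant [CDJLZ, Proposition 3.1]. The four cases follow respectively from Hilbert's theorem, [CDJLZ], [GM1] and Theorem A. ∎

## 3. Calabi–Yau manifolds

In higher dimension we have no substitute for (2), and the curves $C_n$ may meet the indeterminacy locus in an uncontrolled way. We use instead Bogomolov's method of symmetric differentials [Bo], twisted by divisors built from $f^{b}$ and $f^{-b}$. If (1) holds, this forces the degrees of the $C_n$ to grow faster than exponentially.

In this section $X$, $f$ and $C$ are as in Theorem B, so $f$ has infinite order. Since $K_X$ is trivial, both $X\setminus U$ and $X\setminus f(U)$ have codimension at least two. Fix a very ample divisor $H$ on $X$.

A *model* is a smooth projective variety with a birational morphism to the given one. We omit pullbacks from the notation. In particular, on a model of $Y$ the symbol $K_Y$ denotes the pullback of $K_Y$.

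We use Siu's criterion [La, Theorem 2.2.15]: if $F,G$ are nef $\mathbb Q$-divisors on an $N$-dimensional projective variety and $F^N>N\,F^{N-1}G$, then $F-G$ is big.

### 3.1. Divisors and tangent directions

The first assertion of the next lemma is well known; compare [Og].

**Lemma 5.** *The map $f^*$ fixes no nonzero class in $N^1(X)$, and every nonzero effective divisor on $X$ is big. Moreover, hypothesis 1 of Theorem B implies hypothesis 2.*

*Proof.* An iterate of $f$ acting trivially on $N^1(X)$ would be an automorphism preserving $H$. It would have finite order, since $H^0(T_X)=0$. So $f^*\in\mathrm{GL}_2(\mathbb Z)$ has infinite order.

The map $f^*$ preserves the pseudoeffective cone. It cannot exchange the two boundary rays, since its square would then be the identity. So they are eigenrays, with eigenvalues $\lambda^{\pm1}$ and $\lambda>1$. As $\lambda$ is an algebraic unit, it is irrational, and so are the two rays. This proves the first assertion.

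Let $d=3$. Then $\lambda_1=\lambda$ and $\lambda_2=\lambda_1(f^{-1})=\lambda$. The dynamical degrees $1,\lambda,\lambda,1$ satisfy the required inequalities. If the orbit of $C$ were infinite but not dense, $f$ would permute the two-dimensional components of its closure. Their sum would be a nonzero fixed class. ∎

From now on we assume hypothesis 2. Let $P\to X$ be the bundle of tangent lines, and let $\widehat C_n\subset P$ be the tangent lift of $C_n$.

**Lemma 6.** *For every closed $\Sigma\subsetneq P$, the set $\{n:\widehat C_n\subset\Sigma\}$ has density zero.*

*Proof.* The differential of $f$ gives an open immersion $\widehat f:P|_U\to P$. It sends the generic point of $\widehat C_n$ to that of $\widehat C_{n+1}$.

We first show that $\bigcup\widehat C_n$ is dense in $P$. Its closure maps onto $X$. Among the components of the closure that dominate $X$, take those of maximal dimension, and let $P_0$ be their union. These components are permuted by $\widehat f$.

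Suppose $P_0\ne P$. For some $m$, the forms of degree $m$ vanishing on the generic fibre of $P_0\to X$ define a saturated subsheaf
$$0\ne\mathcal I\subsetneq\operatorname{Sym}^m\Omega_X .$$
It is invariant under $f$. Since $f$ is an isomorphism in codimension one, $c_1(\mathcal I)$ is fixed by $f^*$. By Lemma 5, $c_1(\mathcal I)=0$.

On the other hand, a Ricci-flat Kähler metric on $X$ has holonomy $\mathrm{SU}(d)$ [Be], and this group acts irreducibly on symmetric powers of the standard representation. By the Kobayashi–Lübke theorem [Ko, Chapter V, §8], $\operatorname{Sym}^m\Omega_X$ is stable of slope zero. This contradiction proves density.

Bell, Ghioca and Tucker [BGT, §3] proved the following. For a continuous map from an open subset of a Noetherian space to that space, the times at which a well-defined orbit lies in a given closed set form a finite union of arithmetic progressions and a set of density zero. Apply this to $\widehat f$ and the generic point of $\widehat C_0$. If an infinite progression occurred, finitely many images of $\Sigma$ would contain all but finitely many $\widehat C_n$. This contradicts density. ∎

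### 3.2. Symmetric differentials on a cover

Fix a cover $\pi:Y\to X$ of degree $\delta$.

**Lemma 7.** *There is a rational $c>0$ such that, for every nef $\mathbb Q$-divisor $L$ on any model $X'$ of $X$,*
$$L^{d-1}\cdot K_Y\ \ge\ dc\;L^{d-1}\cdot H .$$
*Both sides are computed on a model $Y'$ of $Y$ dominating $X'$.*

*Proof.* Represent $K_Y$ by the ramification divisor $R$, whose support is the locus where $\pi$ is not étale. Since $X$ is simply connected, the branch divisor $B$ is nonzero. By Lemma 5 it is big.

Choose a smooth projective variety $\widetilde Y$ whose function field is a Galois closure of $\mathbb C(Y)/\mathbb C(X)$, such that the $\delta$ embeddings of $\mathbb C(Y)$ give morphisms $\sigma_1,\dots,\sigma_\delta:\widetilde Y\to Y$ over $X$.

Let $y\in\widetilde Y$ lie outside all the $\sigma_i^{-1}(R)$, and let $x\in X$ be its image. The points $\sigma_i(y)$ are distinct, by uniqueness of lifts through an étale map. So $\pi$ is étale at $\delta$ distinct points over $x$, which implies $x\notin B$.

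Thus the support of $\sum\sigma_i^*R$ contains the full preimage of $B$. Since $B$ is big, $\sum\sigma_i^*R-\delta dc\,H$ is $\mathbb Q$-linearly equivalent to an effective divisor for some rational $c>0$. This $c$ does not depend on $X'$ or $L$. Now intersect with $L^{d-1}$ on a model of $\widetilde Y$ dominating $X'$. By the projection formula the $\delta$ terms $L^{d-1}\cdot\sigma_i^*R$ are equal, and the inequality follows. ∎

Let $Q\to Y$ be the bundle of tangent lines. Let $\xi$ be its tautological class, so that sections of $m\xi$ are sections of $\operatorname{Sym}^m\Omega_Y$. The next proof uses Siu's criterion to first order, as in Yuan's equidistribution theorem [Yu].

**Proposition 8.** *There is $\eta>0$ with the following property. Let $L$ be a nef $\mathbb Q$-divisor on a model $X'$ of $X$ with*
$$L^{d-m}H^m\le\eta\,L^d\qquad(2\le m\le d). \tag{3}$$
*Then $\xi+L-cH$ is big on $Q'=Q\times_YY'$.*

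*Proof.* Fix an ample divisor $A$ on $Y$ such that $\mathcal E=\Omega_Y(A)$ is globally generated. Then $\zeta=\xi+A$ is nef. Put
$$F=L+\zeta,\qquad G=A+cH,\qquad N=\dim Q'=2d-1,\qquad \beta=\binom Nd=\binom N{d-1}.$$
Both $F$ and $G$ are nef, and $F-G=\xi+L-cH$.

Let $s_j$ be the pushforward of $\zeta^{d-1+j}$ to $Y'$. Thus $s_0=1$ and $s_1=c_1(\mathcal E)=K_Y+dA$. Products on the right of the next two displays are computed on $Y'$. Keeping two terms of the binomial expansion gives
$$F^N\ge\beta L^d+\beta L^{d-1}(K_Y+dA).$$
Since $N\binom{N-1}{d-1}=d\beta$, we also have
$$N\,F^{N-1}G=d\beta\,L^{d-1}(A+cH)+N\sum_{m=2}^d\binom{N-1}{d-m}L^{d-m}s_{m-1}G .$$

We bound the last sum. By Pieri's formula, $c_1(\mathcal E)^j-s_j$ is the pullback of a sum of Schubert classes on a Grassmannian. By Kleiman's transversality theorem it is effective on $Y'$. Hence
$$L^{d-m}s_{m-1}G\le L^{d-m}c_1(\mathcal E)^{m-1}G.$$
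The divisors $c_1(\mathcal E)$ and $G$ are nef. As $H$ is big on $Y$, a fixed multiple of $H$ exceeds each of them by an effective class. Replacing these factors one at a time, we obtain a constant $\kappa>0$, independent of $X'$ and $L$, with
$$F^N-N\,F^{N-1}G\ \ge\ \beta L^d+\beta L^{d-1}(K_Y-dcH)-\kappa\sum_{m=2}^dL^{d-m}H^m .$$

The middle term is non-negative by Lemma 7. Condition (3) holds on $Y'$ as well, and for $m=d$ it gives $L^d>0$. So the right side is positive if $\eta<\beta/(d\kappa)$, and Siu's criterion applies. ∎

### 3.3. Divisors built from the dynamics

For $b\ge1$, choose a model $X_b$ on which $f^b$ and $f^{-b}$ become morphisms to $X$. Let $H_+$ and $H_-$ be the corresponding pullbacks of $H$. The degrees of the iterates are
$$\deg_p(f^b)=H_+^pH^{d-p}=H^pH_-^{d-p},\qquad\deg_p(f^{2b})=H_+^pH_-^{d-p},$$
and $\lambda_p=\lim_b\deg_p(f^b)^{1/b}$ (see [Da]). For rational $r>0$ put
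$$L_r=rH_-+r^{-1}H_+ .$$
Estimates for mixed degrees of the following kind go back to Dang [Da] and Xie [Xi].

**Lemma 9.** *For $2\le m\le d$, the ratio $L_r^{d-m}H^m/L_r^d$ tends to $0$ as $b\to\infty$, uniformly in $r$.*

*Proof.* For any product $\Theta$ of $d-p$ nef classes,
$$(H^d)(H_+^p\Theta)\le d!\,(H_+^pH^{d-p})(H^p\Theta). \tag{4}$$
To see this, let $1\le j\le p$, and restrict to an intersection of $j-1$ general members of $|H_+|$. By Siu's criterion, the class
$$(d-j+1)\frac{H_+^jH^{d-j}}{H_+^{j-1}H^{d-j+1}}\,H-H_+$$
is pseudoeffective there. Intersecting with $H^{p-j}\Theta$ and chaining these $p$ inequalities gives (4).

Take $\Theta=H^mH_-^{d-m-p}$ in (4) and expand $L_r^{d-m}$. This gives
$$L_r^{d-m}H^m\le 2^d\,d!\max_{0\le p\le d-m}\ r^{d-m-2p}\deg_p(f^b)\deg_{p+m}(f^b).$$
On the other hand, $L_r^d\ge r^{d-2q}\deg_q(f^{2b})$ for $0\le q\le d$. The geometric mean of these bounds for $q=p+1$ and $q=p+m-1$ is
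$$L_r^d\ge r^{d-m-2p}\sqrt{\deg_{p+1}(f^{2b})\deg_{p+m-1}(f^{2b})}.$$
The powers of $r$ cancel in the ratio. For each $p$, the $b$-th root of the remaining quotient tends to
$$\frac{\lambda_p\,\lambda_{p+m}}{\lambda_{p+1}\,\lambda_{p+m-1}}.$$
This is less than $1$, because $m\ge2$ and $\lambda_j/\lambda_{j-1}$ is strictly decreasing in $j$. ∎

### 3.4. Proof of Theorem B

Put $h_n=H\cdot C_n$. Pulling back a general member of $|H|$ shows that $h_{n+1}\le f^*H\cdot C_n$ and $h_n\le(f^{-1})^*H\cdot C_{n+1}$. So there is $\mu>1$ with
$$\mu^{-1}\le h_{n+1}/h_n\le\mu\qquad\text{for all }n\ge0. \tag{5}$$

Suppose that (1) holds. Choose $c$ and $\eta$ as in §3.2, valid for all the covers $Y_i$, and put $\varepsilon=c/6$. By Lemma 9 we may fix $b$ such that $\varepsilon L_r$ satisfies (3) for every $r$.

Let $\mathcal R$ be the finite set of integral powers of $2$ in $[\mu^{-b},2\mu^b]$. For each $i$ and each $r\in\mathcal R$, Proposition 8 gives an effective $\mathbb Q$-divisor
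$$\Sigma_{i,r}\sim_{\mathbb Q}\xi+\varepsilon L_r-cH\qquad\text{on }Q_i'.$$

Choose a dense open set $X^\circ\subset X\setminus Z$ over which the $\pi_i$ are finite étale and the maps $X_b\to X$ and $Y_i'\to Y_i$ are isomorphisms. Over $X^\circ$, each $Q_i'$ is finite étale over $P$. Let $\Sigma\subsetneq P$ be the union of the images of the $\Sigma_{i,r}$ under these maps and the preimage of $X\setminus X^\circ$. This set is closed. By Lemma 6, the integers $n\ge b$ with $\widehat C_n\not\subset\Sigma$ have density one.

Take such an $n$. Since $C_n(k)$ is infinite, Lemma 1 gives a curve $D$ of genus at most one in some $Y_i$ that maps onto $C_n$, say with degree $e$.

Let $\widetilde D$ be its normalization. The image of $\Omega_{Y_i}|_{\widetilde D}\to\Omega_{\widetilde D}$ is a line bundle of degree at most $2g(D)-2\le0$. It defines the tangent lift $\widetilde D\to Q_i$, along which $\xi$ therefore has degree at most $0$. This map lifts to $Q_i'$. Its image lies over $\widehat C_n$, so it is contained in no $\Sigma_{i,r}$.

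The degrees of $H$ and $H_\pm$ on $\widetilde D$ are $eh_n$ and $eh_{n\pm b}$. Hence $\Sigma_{i,r}\cdot\widetilde D\ge0$ gives
$$c\,h_n\le\varepsilon\,\big(r\,h_{n-b}+r^{-1}h_{n+b}\big)\qquad(r\in\mathcal R).$$
By (5), some $r\in\mathcal R$ lies between $\sqrt{h_{n+b}/h_{n-b}}$ and twice that number. For this $r$ the right side is at most $3\varepsilon\sqrt{h_{n-b}h_{n+b}}$. Therefore
$$h_{n-b}\,h_{n+b}\ \ge\ 4h_n^2 \tag{6}$$
for all $n$ in a set of density one.

Put $v_n=\log(h_{n+b}/h_n)$. By (5) this sequence is bounded. So the differences $v_n-v_{n-b}$ are bounded, and by telescoping so are their partial sums. But (6) says that $v_n-v_{n-b}\ge\log4$ on a set of density one, which forces the partial sums to tend to infinity. This contradiction proves Theorem B. ∎

## 4. Cayley's map over $\mathbb Q$

### 4.1. Proof of Theorem C(a)

Let $M$ be the displayed matrix and $S$ its surface. Take the matrix $M_0$ of [FGGL, §4.4]. Add its first three columns to the fourth, and then its first three rows to the fourth. The result is congruent to $M$ modulo $2$. Undoing these operations over $\mathbb Z$ shows that $S$ is defined by an integral matrix of linear forms congruent to $M_0$ modulo $2$.

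By [FGGL, Theorem 4.5], every such matrix defines a K3 surface of Picard number two. By [FGGL, proof of Proposition 2.2, and §§2.3–2.5], $\mathrm{NS}(S)$ is generated by the hyperplane class and the cokernel of $M$, with Gram matrix $\left(\begin{smallmatrix}4&6\\6&4\end{smallmatrix}\right)$. By [FGGL, Theorem 1.2], $\operatorname{Aut}(S)$ is infinite cyclic, generated by the Cayley–Oguiso automorphism $f$, which has positive entropy. So $\operatorname{Aut}(S)$ acts faithfully on $\mathrm{NS}(S)$. The Galois group acts trivially on $\mathrm{NS}(S)$, so $f$ is defined over $\mathbb Q$.

The lattice has no nonzero isotropic vector, and all its squares are divisible by $4$. Hence every curve on $S$ has self-intersection at least $4$, and degree at least $4$ by the Hodge index theorem. It follows that $S$ has no genus one fibration and no periodic curve, and that all its plane sections are geometrically integral.

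Consider the plane section $C=S\cap\{x_3=0\}$ near $(1:0:-1:0)$. Set $x_0=1$, and use the local coordinates $u=1+x_2$ and $v=x_1$. Then
$$M=\begin{pmatrix}A+O(u,v)&q\\ w&0\end{pmatrix},\qquad A=\begin{pmatrix}1&-1&1\\0&-1&0\\0&0&1\end{pmatrix},\qquad q=\begin{pmatrix}u+v\\0\\u\end{pmatrix},$$
with $w=(u,v,-v)$. So $\det M$ has no constant or linear term, and its quadratic term is $-\det(A)\,wA^{-1}q$. This vanishes, because $A^{-1}q=(v,0,u)^t$.

Thus $C$ is an integral plane quartic with a rational triple point. Projection from that point is a birational map to $\mathbb P^1$ over $\mathbb Q$. Theorem A(2) now applies. ∎

### 4.2. Proof of Theorem C(b)

**Cayley's map.** Let $V$ be the space of trilinear forms $T(x,y,z)$ in three sets of five variables, indexed by $0,\dots,4$. Let $V^\circ\subset V$ be the open set where each of the systems
$$T(x,y,\cdot)=0,\qquad T(\cdot,y,z)=0,\qquad T(x,\cdot,z)=0$$
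defines a smooth threefold in $\mathbb P^4\times\mathbb P^4$. It is nonempty by Bertini's theorem. By adjunction and the Lefschetz theorem, these threefolds are Calabi–Yau of Picard number two.

The first two threefolds both project onto the locus $\det T(\cdot,y,\cdot)=0$. The fibres are linear spaces, and the cube of the pulled-back hyperplane class is $5$. So this locus is an integral quintic and both projections are birational. By Cramer's rule, both are isomorphisms over the points where the matrix has rank four. The same holds for the other two pairs. As in [FGGL, §3], composing gives a birational self-map of $X_T$, defined over the field of $T$:
$$f:\ (x,y)\mapsto(y,z)\mapsto(z,\tilde x)\mapsto(\tilde x,\tilde y).$$

**A rational curve with infinite orbit.** Let $\ell$ be the curve $x=y=(s:t:0:t:0)$. Let $V_\ell\subset V$ be the linear subspace of forms $T$ with $\ell\subset X_T$. It contains
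$$T_0=x_0\sum_{i=1}^4y_iz_i-y_0\sum_{i=1}^4x_iz_i+z_0\,(x_1y_2-4x_2y_1+x_3y_4-x_4y_3).$$
Let $\mathcal T$ be the set of integral forms $T\in V^\circ\cap V_\ell$ with $T\equiv T_0\pmod 9$. We claim that for $T\in\mathcal T$ the orbit of $\ell$ is well defined and infinite.

Set $x_0=y_0=z_0=\tilde x_0=1$, and let $\mathcal A=\mathbb Z_3\langle x_1,\dots,x_4\rangle$ be the $3$-adic completion of the polynomial ring. Solve successively the three linear systems
$$\frac{\partial T}{\partial z_i}(x,y)=0,\qquad\frac{\partial T}{\partial x_i}(y,z)=0,\qquad\frac{\partial T}{\partial y_i}(\tilde x,z)=0\qquad(1\le i\le4)$$
for $y$, $z$ and $\tilde x$. Modulo $9$ their matrices are constant and invertible. So the solutions lie in $\mathcal A^4$, and modulo $9$ they satisfy
$$y\equiv x,\qquad z\equiv(y_2,-4y_1,y_4,-y_3),\qquad\tilde x\equiv(-z_2,z_1/4,-z_4,z_3).$$
Hence $\tilde x=\Phi(x)$, where $\Phi\in\mathcal A^4$ and
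$$\Phi(x)\equiv(4x_1,\ x_2/4,\ x_3,\ x_4)\pmod 9 .$$

Suppose that $x\in\mathbb Z_3^4$ lies on the quintic $\det T(x,\cdot,\cdot)=0$. At each step the $5\times5$ matrix is singular and has an invertible $4\times4$ block. So it has rank four, and the omitted equation with $i=0$ also holds. This in turn makes the next matrix singular. Thus $f$ is a local isomorphism at $(x,y)$, and $f(x,y)$ is the unique point of $X_T$ over $\Phi(x)$.

Starting from the point of $\ell$ over $a=(1,0,1,0)$, we conclude that $\ell$ has a well-defined orbit $(\ell_n)$, and that $\ell_n$ contains the point over $\Phi^n(a)$.

To follow this point we use the binomial expansion from [Po]. The $\mathbb Z_3$-linear operator $\nabla=\Phi^*-1$ maps $\mathcal A$ into $3\mathcal A$, so $\nabla^j\mathcal A\subset3^j\mathcal A$. The function $\varphi=x_1-x_3$ vanishes on $\ell$ and satisfies $\nabla\varphi\equiv3x_1\pmod 9$. For $j\ge2$ we have
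$$3^j\binom nj=\frac{3^j}{j}\,n\binom{n-1}{j-1}\in9n\,\mathbb Z_3 .$$
Therefore, for $n\ge1$,
$$\varphi(\Phi^n(a))=\sum_j\binom nj(\nabla^j\varphi)(a)\equiv3n\pmod{9n\,\mathbb Z_3}.$$
This is nonzero, so $\ell_n\ne\ell$. Since $f$ is injective on $U$, the $\ell_n$ are pairwise distinct, which proves the claim.

By Theorem B, $X_T$ has the Hilbert property over $\mathbb Q$ for every $T\in\mathcal T$. By Lemma 5, every nonzero effective divisor on $X_T$ is big. Minimal models are isomorphic in codimension one, so none of them is fibred over a curve or a surface.

**Density.** Let $G=\mathrm{GL}_5\times\mathrm{GL}_5$ act on the variables $x$ and $y$. We show that $G\times V_\ell\to V$ is dominant.

Change coordinates so that $\ell$ is $x=y=(s:t:0:0:0)$. Restriction to $\ell$ identifies $V/V_\ell$ with the space of $5$-tuples of quadratic forms in $s,t$. Let $T_1\in V_\ell$ be the form whose five $z$-coefficients are
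$$x_0y_1-x_1y_0,\quad x_2y_0+x_3y_1,\quad x_3y_0+x_4y_1,\quad x_0y_2+x_1y_3,\quad x_0y_3+x_1y_4 .$$
The Lie algebra of $G$ perturbs $x|_\ell$ and $y|_\ell$ by arbitrary $5$-tuples $u,w$ of linear forms in $s,t$. The resulting variation of $T_1$ in $V/V_\ell$ is
$$\big(t(u_0-w_0)-s(u_1-w_1),\ \ su_2+tu_3,\ \ su_3+tu_4,\ \ sw_2+tw_3,\ \ sw_3+tw_4\big).$$
The first entry is arbitrary. The map $(u_2,u_3,u_4)\mapsto(su_2+tu_3,\,su_3+tu_4)$ is injective, since on its kernel the linear form $u_3$ is divisible by both $s$ and $t$. It is therefore an isomorphism of six-dimensional spaces, and the same holds for $w$. So the differential of $G\times V_\ell\to V$ is surjective at $(1,T_1)$, and the map is dominant.

Since $V^\circ$ is open, nonempty and $G$-invariant, it meets $V_\ell$. A congruence class of integral points is Zariski dense in $V_\ell$, so $\mathcal T$ is dense in $V_\ell$. Hence $G(\mathbb Q)\cdot\mathcal T$ is dense in $V$. The action of $G(\mathbb Q)$ preserves the $\mathbb Q$-isomorphism class of $X_T$, and the theorem follows. ∎
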